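\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\EUF}{\ensuremath{\mathit{EUF}}}
\newcommand{\BB}{\mathcal B}
\newcommand{\eq}[1]{\llbracket #1\rrbracket}
\newcommand{\pth}[2]{\overline{#1#2}}
\newcommand{\Par}{\operatorname{par}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\defemph}[1]{\textsc{#1}}

\title{Ground interpolation for the theory of equality by a single induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given two jointly unsatisfiable sets of ground equalities and
disequalities, the algorithm of Fuchs, Goel, Grundy, Krsti\'c and Tinelli
reads an interpolant off a colored congruence graph. Their main theorem
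says that the algorithm terminates and that its output is an interpolant
in the form of a conjunction of Horn clauses. We give a shorter,
self-contained proof. One induction, on the order in which edges enter the
graph, establishes termination, the Horn form, the condition on symbols
and both entailments. The case of a disequality from the first set, for
which the algorithm has a separate formula, follows from the same
invariant.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{interpolant} for two contradictory formulas $A$ and $B$ is a
consequence of $A$ that still contradicts $B$ and mentions only their
common symbols. Craig~\cite{Cra57} proved that first-order logic always
has one. Since McMillan's work on model checking~\cite{McM03}, there has
been a practical demand for interpolants without quantifiers, and for
procedures that extract them from the data structures of a solver;
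see~\cite{BJ15,Rum26} for surveys.

For the theory of equality with uninterpreted functions (\EUF),
McMillan~\cite{McM05} obtained such interpolants by annotating the steps
of an equational proof. Fuchs, Goel, Grundy, Krsti\'c and
Tinelli~\cite{FGGKT12} worked instead with the graph built by congruence
closure, and obtained conjunctions of Horn clauses. Their method was later
adapted to mixed literals~\cite{CHN13} and extended to a family of
algorithms of varying strength~\cite{AHAS17}. Its correctness proof
in~\cite[\S4.6]{FGGKT12}, the simplest we know of, passes through
auxiliary recursive families of paths and a closed formula for the output.

In this paper we prove the same theorem, for the same output formulas,
without those intermediaries. The algorithm consists of two recursive
functions on paths. We specify one of them on paths whose endpoints are in
the language of $A$, and the other on paths whose endpoints are in the
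language of $B$. Each specification then supplies just what the other
needs when a path changes color, and the two are verified together in one
short induction (Lemma~\ref{lem-main}). No result is used without proof.

Two elementary rules for combining interpolants are recorded in
\S\ref{sec-rules} and illustrated in \S\ref{sec-example}. The algorithm is
recalled in \S\ref{sec-cc}, and the new proof occupies \S\ref{sec-proof}.
In \S\ref{sec-comparison} we compare it with earlier arguments and say
what it owes to them.

\subsection{Formal preliminaries}

All terms and formulas are ground, equalities are read up to symmetry, and
$\models$ is entailment in first-order logic with equality. A
\defemph{literal} is an equality or a disequality. An \defemph{atom} is an
equality, $\true$ or $\false$. A \defemph{Horn clause} is a formula
$\eta_1\land\dots\land\eta_n\Rightarrow\eta$ made of atoms, with $n\ge0$.
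We identify $\varphi\Rightarrow\lnot\eta$ with
$\varphi\land\eta\Rightarrow\false$. The empty conjunction is $\true$.

Throughout, $A$ and $B$ are finite sets of literals with
$A,B\models\false$. For $X\in\{A,B\}$, a term or formula is
\defemph{$X$-colorable} if all its function symbols, constants included,
occur in $X$. It is \defemph{colorable} if this holds for at least one
$X$, and \defemph{shared} if it holds for both.

\section{Partial Interpolants}
\label{sec-rules}

We say that a formula $\varphi$ \defemph{interpolates} an atom $\eta$ if
$\varphi$ is a finite conjunction of shared Horn clauses and
\[
A\models\varphi \qquad\text{and}\qquad B,\varphi\models\eta .
\]
Our goal is thus to show that the output of the algorithm interpolates
$\false$.

\begin{lem}\label{lem-rules}
Let $\varphi_i$ interpolate $\eta_i$ for $i=1,\dots,n$, where $n\ge0$. Put
$\varphi=\bigwedge_i\varphi_i$, and let $\eta$ be an atom.
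\begin{enumerate}
\item If $B,\eta_1,\dots,\eta_n\models\eta$, then $\varphi$ interpolates
  $\eta$.
\item If $A,\eta_1,\dots,\eta_n\models\eta$ and $\eta_1,\dots,\eta_n,\eta$
  are shared, then $(\bigwedge_i\eta_i\Rightarrow\eta)\land\varphi$
  interpolates $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $A\models\varphi$, and $B,\varphi\models\eta_i$ for all $i$. This
gives (1). In (2), the added conjunct is a shared Horn clause entailed by
$A$, and it yields $\eta$ by modus ponens.
\end{proof}

\section{Interpolation in \EUF}
\label{sec-example}

The shape of the proof can be seen on a small input.

\begin{exa}\label{ex-small}
Take
\[
A=\{p=g(x,a),\ g(x,b)=q\},\qquad
B=\{a=b,\ f(y,p)=c,\ f(y,q)=d,\ c\neq d\}.
\]
By rule (1) of Lemma~\ref{lem-rules}, $\true$ interpolates $a=b$. From
$a=b$, the set $A$ derives $g(x,a)=g(x,b)$ and then $p=q$. The first of
these equalities is not shared, so we only remember that it depends on
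$a=b$. The second is shared, so rule (2) applies and the clause
$a=b\Rightarrow p=q$ interpolates it. By rule (1), this clause also
interpolates $c=d$, and hence $\false$.

If $c\neq d$ is moved to $A$, then $c$ and $d$ become shared. The last
step is now made by rule (2), which gives
$(a=b\Rightarrow p=q)\land c\neq d$. \qed
\end{exa}

While $B$ is reasoning we carry a formula. While $A$ is reasoning we carry
a set of shared equalities that have already been interpolated. These will
be the two halves of the invariant.

\section{Interpolants From Congruence Closure}
\label{sec-cc}

The definitions in \S\S\ref{sec-graphs}--\ref{sec-algorithm} are those
of~\cite{FGGKT12}. The two lemmas there are known, and are proved to keep
the account complete.

\subsection{Congruence Graphs}
\label{sec-graphs}

Let $T$ be a finite set of terms closed under subterms. Start from the
undirected graph with vertex set $T$ and no edges, and write $u\sim v$
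when $u$ and $v$ are connected. A \defemph{step} of congruence closure
adds an edge $\langle u,v\rangle$ with $u\not\sim v$, of one of two kinds:
\begin{itemize}
\item a \defemph{basic} edge, where $u=v$ belongs to $A\cup B$;
\item a \defemph{derived} edge, where $u$ is $f(u_1,\dots,u_k)$, $v$ is
  $f(v_1,\dots,v_k)$, and $u_i\sim v_i$ for all $i$.
\end{itemize}
Any graph reached by such steps is a \defemph{congruence graph}. It is a
forest, so connected vertices $u,v$ determine a path $\pth uv$. The
\defemph{parents} of the derived edge above are the paths
$\pth{u_i}{v_i}$; they consist of edges added before it. We write
$\Par(\pi)$ for the set of all parents of derived edges of a path $\pi$.

The \defemph{summary} $\eq{\pi}$ of $\pi=\pth uv$ is the equality $u=v$,
or $\true$ if $\pi$ is empty. For a set $P$ of paths, $\eq P$ is the set
of their summaries.

\begin{lem}[\cite{NO80}]\label{lem-cc}
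Let $T$ consist of the terms and subterms of $A\cup B$. Every sequence of
steps is finite, and when no step applies, $s\sim t$ for some disequality
$s\neq t$ of $A\cup B$.
\end{lem}

\begin{proof}
Each step merges two components. Once no step applies, the rule
$f([u_1],\dots,[u_k])=[f(u_1,\dots,u_k)]$, for $f(u_1,\dots,u_k)\in T$,
defines partial operations on $T/{\sim}$. Extend them arbitrarily. In this
structure each term of $T$ denotes its own class and all equalities of
$A\cup B$ hold. So some disequality of $A\cup B$ must fail.
\end{proof}

\subsection{Colored Congruence Graphs}
\label{sec-colored}

An edge $\langle u,v\rangle$ is colorable if the equality $u=v$ is. A
\defemph{colored} congruence graph has a color $X\in\{A,B\}$ on each edge,
such that the endpoints of the edge are $X$-colorable and, if the edge is
basic, its equality belongs to $X$. Basic edges are always colorable, and
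a congruence graph can be colored as soon as all its edges are colorable.

An \defemph{$X$-path} is a nonempty path all of whose edges have color
$X$. The maximal $A$-subpaths and $B$-subpaths of a path are its
\defemph{factors}; the empty path has none.

\begin{lem}[\cite{YM05}, {\cite[\S4.3]{FGGKT12}}]\label{lem-color}
From a congruence graph $G$ with colorable vertices one can compute a
colored congruence graph $G'$ that connects every pair of vertices
connected in $G$.
\end{lem}

\begin{proof}
Let $G'$ start with the vertices of $G$ and no edges. To \emph{join} two
vertices means to add the edge between them to $G'$, unless they are
already connected there. Go through the edges $\langle u,v\rangle$ of $G$
in the order in which they were added, connecting $u$ to $v$ by steps that
add only colorable edges. When we reach a derived edge, its corresponding
arguments are therefore already connected in $G'$.

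If $\langle u,v\rangle$ is colorable, join $u$ and $v$. Otherwise it is
derived, with, say, $u=f(u_1,\dots,u_k)$ being $A$-colorable and
$v=f(v_1,\dots,v_k)$ being $B$-colorable. Thus $f$ occurs in both $A$ and
$B$. The path from $u_i$ to $v_i$ in $G'$ has a shared vertex: its first
$B$-colorable vertex is either $u_i$ or lies on an edge that is not
$B$-colorable, and so is $A$-colorable. Choose any shared vertex $w_i$ on
this path. Add the shared term $w=f(w_1,\dots,w_k)$ to the vertex set if
it is absent, and join $u$ to $w$ and $w$ to $v$. Any edge so added is a
colorable derived edge.

The vertex set stays closed under subterms, and the new vertices may be
regarded as present from the start. So $G'$ is a congruence graph, and it
can be colored.
\end{proof}

The proviso in the meaning of ``join'' is not stated in~\cite{FGGKT12},
but something of the kind is needed to keep the graph a forest. For
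$A=\{x=z,\,f(x)=a,\,a=f(z)\}$ and $B=\{z=y,\,f(y)\neq a\}$, splitting
$\langle f(x),f(y)\rangle$ at $f(z)$ would close the triangle
$f(x),a,f(z)$. When no edge is omitted, the procedure is exactly theirs.

\subsection{The Interpolation Algorithm}
\label{sec-algorithm}

For a path $\pi$ in a colored congruence graph, the set $\BB(\pi)$ of
\defemph{$B$-premises} and the formula $I(\pi)$ are given by
\begin{align*}
\BB(\pi)&=
\begin{cases}
\{\pi\} & \text{if $\pi$ is a $B$-path,}\\
\bigcup_{\rho\in\Par(\pi)}\BB(\rho) & \text{if $\pi$ is an $A$-path,}\\
\bigcup\{\BB(\sigma)\mid\sigma\text{ a factor of }\pi\} & \text{otherwise;}
\end{cases}\\[1ex]
I(\pi)&=
\begin{cases}
\bigwedge_{\rho\in\Par(\pi)}I(\rho) & \text{if $\pi$ is a $B$-path,}\\
\bigl(\bigwedge\eq{\BB(\pi)}\Rightarrow\eq\pi\bigr)\land
   \bigwedge_{\tau\in\BB(\pi)}I(\tau) & \text{if $\pi$ is an $A$-path,}\\
\bigwedge\{I(\sigma)\mid\sigma\text{ a factor of }\pi\} & \text{otherwise.}
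\end{cases}
\end{align*}
For empty $\pi$ these give $\varnothing$ and $\true$.

Next, write $\pi=\pi_1\theta\pi_2$, where $\theta$ runs from the first
$B$-colorable vertex of $\pi$ to the last. If there is no such vertex, let
$\theta$ be the empty path at any vertex of $\pi$. With
$Q=\BB(\pi_1)\cup\BB(\pi_2)$, set
\[
\textstyle
I'(\pi)=I(\theta)\land\bigwedge_{\tau\in Q}I(\tau)\land
\bigl(\bigwedge\eq Q\Rightarrow\lnot\eq\theta\bigr).
\]

The algorithm has three stages.
\begin{enumerate}
\item[(\textbf{i1})] Apply congruence closure to the terms and subterms of
  $A\cup B$, obtaining a graph in which $s\sim t$ for some disequality
  $s\neq t$ of $A\cup B$.
\item[(\textbf{i2})] Turn it into a colored congruence graph $G$ in which
  $s\sim t$.
\item[(\textbf{i3})] Output $I(\pth st)$ if the disequality is taken from
  $B$, and $I'(\pth st)$ if it is taken from $A$.
\end{enumerate}

\begin{exa}
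In Example~\ref{ex-small}, $\pth cd$ is a $B$-path. Its only nonempty
parent is the $A$-path $\pth pq$, whose only nonempty parent is the
$B$-path $\pth ab$. So $\BB(\pth pq)=\{\pth ab\}$, and $I(\pth cd)$ is
$a=b\Rightarrow p=q$. With $c\neq d$ moved to $A$, we have
$\theta=\pth cd$, and $I'(\pth cd)$ is the second formula found there.
\qed
\end{exa}

\subsection{Correctness}
\label{sec-proof}

\begin{thm}[Fuchs, Goel, Grundy, Krsti\'c and Tinelli]\label{thm-main}
Let $A$ and $B$ be finite, jointly unsatisfiable sets of ground literals.
Whatever choices it makes, the algorithm of \S\ref{sec-algorithm}
terminates, and its output is a conjunction of Horn clauses that is an
interpolant for $A$ and $B$.
\end{thm}

Fix any colored congruence graph $G$. Call a path $\tau$
\defemph{certified} if the computation of $I(\tau)$ terminates and
$I(\tau)$ interpolates $\eq\tau$. Say that a finite set $P$ of paths
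\defemph{supports} an atom $\eta$ if its members are certified, their
summaries are shared, and $A,\eq P\models\eta$.

By this definition, if each $P_i$ supports $\eta_i$ and
$A,\eta_1,\dots,\eta_n\models\eta$, then $\bigcup_iP_i$ supports $\eta$.
Moreover, Lemma~\ref{lem-rules}(2) says:
\begin{equation}\label{eq-close}
\textstyle
\text{if $P$ supports a shared atom $\eta$, then }
\bigl(\bigwedge\eq P\Rightarrow\eta\bigr)\land\bigwedge_{\tau\in P}I(\tau)
\text{ interpolates $\eta$.}
\end{equation}

\begin{lem}\label{lem-main}
Let $\pi$ be a path in $G$.
\begin{enumerate}
\item[(a)] If $\eq\pi$ is $A$-colorable, then the computation of
  $\BB(\pi)$ terminates and $\BB(\pi)$ supports $\eq\pi$.
\item[(b)] If $\eq\pi$ is $B$-colorable, then $\pi$ is certified.
\end{enumerate}
\end{lem}

\begin{proof}
Number the edges $1,2,\dots$ in the order in which they were added, and
use induction on the largest number on $\pi$, taken to be $0$ for the
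empty path. For that path both claims are trivial.

Let $\sigma$ be a factor of $\pi$, of color $X$. Each edge of $\sigma$ is
an equality of $X$ or follows by congruence from its parents, so
\[
X,\eq{\Par(\sigma)}\models\eq\sigma .
\]
These parents have $X$-colorable endpoints, which are arguments of
$X$-colorable terms. Each parent also uses only edges earlier than some
edge of $\pi$, so the induction hypothesis applies to it. Taking the union
of the supports if $X=A$, and using Lemma~\ref{lem-rules}(1) if $X=B$, we
find:
\begin{equation}\label{eq-factors}
\text{$\BB(\sigma)$ supports $\eq\sigma$ for every $A$-factor $\sigma$,
and every $B$-factor is certified.}
\end{equation}
Now note that an endpoint of a factor is an endpoint of $\pi$ or lies on
an edge of the other color.

(a) If $\eq\pi$ is $A$-colorable, it follows that each $B$-factor $\sigma$
has a shared summary. Since $\sigma$ is certified,
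$\BB(\sigma)=\{\sigma\}$ supports $\eq\sigma$. Thus $\BB(\sigma)$ supports
$\eq\sigma$ for factors of both colors. By transitivity of equality, the
union $\BB(\pi)$ supports $\eq\pi$.

(b) If $\eq\pi$ is $B$-colorable, it follows that each $A$-factor $\sigma$
has a shared summary. Since $\BB(\sigma)$ supports $\eq\sigma$, the factor
$\sigma$ is certified by \eqref{eq-close}. Thus factors of both colors are
certified. By transitivity and Lemma~\ref{lem-rules}(1), so is $\pi$.

Termination is included in these conclusions, since each value was formed
from finitely many values whose computations were already known to
terminate.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm-main}}
Stages (\textbf{i1}) and (\textbf{i2}) succeed by Lemmas~\ref{lem-cc}
and~\ref{lem-color}. Let $\pi=\pth st$.

If $s\neq t$ is taken from $B$, then $\pi$ is certified by
Lemma~\ref{lem-main}(b). As $B,\eq\pi\models\false$, the formula $I(\pi)$
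interpolates $\false$.

Suppose it is taken from $A$. Every edge of $\pi$ outside $\theta$ has an
endpoint that is not $B$-colorable, and so has color $A$. Each endpoint of
$\pi_1$, $\theta$ or $\pi_2$ is $s$ or $t$ or lies on such an edge. Hence
the three summaries are $A$-colorable, and $\eq\theta$ is shared. By
Lemma~\ref{lem-main}, $\BB(\pi_i)$ supports $\eq{\pi_i}$ and $\{\theta\}$
supports $\eq\theta$. Since
$A,\eq{\pi_1},\eq\theta,\eq{\pi_2}\models\false$, the set
\[
P=\BB(\pi_1)\cup\{\theta\}\cup\BB(\pi_2)
\]
supports $\false$. For this $P$ and $\eta=\false$, the formula in
\eqref{eq-close} is $I'(\pi)$. \qed

\section{Comparison with Earlier Proofs}
\label{sec-comparison}

Both the proof in~\cite[\S4.6]{FGGKT12} and ours start from a colored
congruence graph. From there, the former sets up a well-founded order on
paths, a dual family $\mathcal A(\pi)$ of $A$-premises, and a family
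$\mathcal P(\pi)$ of cumulative premises. Four inductive lemmas follow,
the first in three parts. One of them expresses $I(\pi)$ as a conjunction
indexed by $\mathcal A(\mathcal P(\pi))$. The conditions on the output are
then checked one at a time, each for $I$ and for $I'$.

The first difference is that we never determine which clauses occur in
$I(\pi)$. A clause is justified by \eqref{eq-close} at the moment it is
created. The families $\mathcal A$ and $\mathcal P$, their monotonicity
properties and the closed formula therefore disappear.

The second is that a support carries the certification of its members.
The recursion from an $A$-path to its $B$-premises may skip many
generations of parents, and a separate argument that it descends is no
longer needed. Part (a) of the invariant hands over premises for which
$I$ is already known to terminate and to be correct.

The third concerns $I'$. Once $\theta$ is counted as one more premise,
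$I'$ is the formula for an $A$-path with conclusion $\false$, so the same
rule justifies both.

The ingredients have precedents. The entailment
$A,\eq{\BB(\pi)}\models\eq\pi$, and the remark that color changes happen
at shared vertices, are used in~\cite{FGGKT12}. Carrying pending premises
through an induction goes back to McMillan's annotations~\cite{McM05}.
Partial interpolants and rules like those of Lemma~\ref{lem-rules} are
standard for local proofs~\cite{KV09,BJ15}. In the form used here they are
implicit in the analysis of the interpolation game
in~\cite[\S6.2]{FGGKT12}, and in the splitting formulas of Gleiss,
Kov\'acs and Suda~\cite{GKS17}.

Those general results are the closest alternative route to
Theorem~\ref{thm-main}, and Fuchs et al.\ point out the connection with
their game informally. To take that route, one must expand the graph into
a local refutation, cut it, and prove that the resulting formula agrees
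with $I$ or $I'$. The last task amounts to the closed formula again, with
a special cut at $\theta$. What we add is the two-part invariant of
Lemma~\ref{lem-main}, which applies to the recursion as written and makes
this translation unnecessary. Horn interpolants can also be computed in
other ways, for instance as uniform interpolants~\cite{GGK20}, but such
results do not address the output of this algorithm.

\section{Conclusion}

The correctness of interpolation from colored congruence graphs rests on
two statements about a path. If its summary is in the language of $A$, its
$B$-premises support it. If its summary is in the language of $B$, its
formula interpolates it. On a factor, the statement for its own color
comes from its parents, and the other follows whenever its endpoints are
shared. Proving the two together gives the theorem of Fuchs et al.\ for
every congruence graph, every coloring and either position of the
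disequality.

\end{document}
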